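\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\UM{$\mathscr{U}\!\mathcal{M}$}
\def\PCC{$\mathscr{P}\mathcal{CC}$}
\def\aU{\alpha_{\mathscr U}}
\def\aH{\alpha_{\mathscr H}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cW{\mathcal W}\def\cK{\mathcal K}\def\cN{\mathcal N}
\def\hH{\hat H}\def\hI{\hat I}\def\Har{\mathsf H}\def\E{\mathbb E}

\begin{document}
\title{The exact worst-case loss of Marton's coding and of coset codes
on the three user discrete broadcast channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Padakandla and Pradhan proved that superposition and binning of unstructured
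codes, which yield the \UM-region, do not achieve the capacity of every discrete
broadcast channel with three receivers ($3$-DBC). We determine how much can be
lost. On every $3$-DBC, with or without a cost constraint, the \UM-region
contains the entire capacity region scaled by $11/18$. No larger constant is
possible, even if partitioned coset codes are added to the coding scheme.
Although $11/18=(1+\frac12+\frac13)/3$, the corresponding harmonic formula is
shown to be false for every number of receivers $K\geq5$.
\end{abstract}

\section{Introduction}
The standard inner bounds for the broadcast channel rest on superposition,
introduced by Cover \cite{Cover}, and on binning, whose general form is due to
Marton \cite{Marton}. For three receivers, Padakandla and Pradhan \cite{PP}
combined the two into the \UM-region and found channels on which coset codes
achieve a rate triple outside it. They also derived an inner bound based on
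partitioned coset codes, the \PCC-region, and described how the two schemes can
be joined. Their proof of sub-optimality analyzes the case of equality at one
boundary point and gives no estimate of the gap. Recently Huang, Liu and Liu
\cite{HLL} showed that Marton's region is sub-optimal already for two receivers,
starting from an example with a certified gain of order $10^{-6}$ nats.

This article finds the largest possible gap for three receivers. Write
$\mathbb C$ for the capacity region and $\aU$ for the \UM-region. Our main
result is that
\[
\tfrac{11}{18}\,\mathbb C\subseteq\aU\qquad\text{for every $3$-DBC.}
\]
In particular, no coding technique improves on the \UM-region by a factor of more
than $18/11$ in any direction. We also construct channels with sum capacity close
to $3$ on which the \UM-region, the \PCC-region and their combination all have sum
rate at most $11/6+o(1)$. Thus $11/18$ is the exact constant, and coset codes do
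not raise it. Finally, we prove that the natural guess for $K$ receivers fails
for all $K\geq5$.

Where does $11/18$ come from? Suppose that three receivers of capacity $1$ can be
served simultaneously at rate $1$. Reveal their signals one after another. This
gives a superposition code whose layers must be decoded by three receivers, two
receivers and one receiver. Averaging over the six orders yields the sum rate
$\frac13+\frac12+1$. On a general channel there is an obstacle. As the examples
of \cite{PP} show, a receiver may have to learn a function of the other users'
messages. Revealing its signal then uses up part of those messages. We reveal
only a random fraction of the signal, and we charge the remaining loss to the
spare capacity that such a receiver must have.

Related Works: Coset codes and unstructured codes are combined for
classical-quantum channels in \cite{GP}. Superposition and binning for $K$
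receivers are studied in \cite{RV,TXW}. Salek and Smith \cite{SS} describe the
two receiver capacity region using auxiliary alphabets of unbounded size. Our
proofs borrow several ideas: the single-letterization behind the outer bound of
Nair and El Gamal \cite{NE}, the mixing of superposition orders known as
randomized time division \cite{HP}, the minimax treatment of the public layer
\cite{GGNY}, differentiation in an erasure probability as for EXIT functions
\cite{AKB}, and the partition of a distribution into nearly uniform parts
\cite{ANSTV}. In other networks, short codes have been used to beat single-letter
schemes by Dueck \cite{Dueck} and by Shirani and Pradhan \cite{SP}.

Section \ref{sec:def} contains definitions. Section \ref{sec:ex} presents the
extremal channels. Section \ref{sec:ach} proves the $11/18$ guarantee in three
steps. Section \ref{sec:K} treats more receivers, and section \ref{sec:conc}
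lists what remains open. The upper bounds for the examples are proved in section
\ref{sec:proof}.

\section{Broadcast channel: definitions and known rate regions}\label{sec:def}
\subsection{Notation}
Information is measured in bits. We let $[K]=\{1,\dots,K\}$, $x^+=\max\{x,0\}$
and $\Har_m=1+\frac12+\dots+\frac1m$, with $\Har_0=0$. For an index set $\cA$ we
write $U_\cA=(U_a:a\in\cA)$ and $r(\cA)=\sum_{a\in\cA}r_a$. When $K=3$, the
letters $i,j,k$ denote the three distinct receivers.

\subsection{Channel and capacity}
A $K$-DBC is a memoryless channel with finite input $X$, finite outputs
$Y_1,\dots,Y_K$ and no feedback. The average input cost, measured by a function
$\kappa$, may not exceed $\tau$. Receiver $j$ wants a private message $M_j$, and
the messages are independent and uniform. The capacity region $\mathbb C$ is the
closure of the set of rate vectors attainable with vanishing average error
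probability.

A \emph{test channel} is a joint law of $X$, the outputs and some finite
auxiliary variables, such that $\E\kappa(X)\le\tau$ and the outputs depend on the
auxiliaries only through $X$. One auxiliary is a time sharing variable $Q$. Every
information quantity of a test channel is conditioned on $Q$, which we omit from
the notation.

\subsection{The \UM-region}
Call a family of nonempty subsets of $[K]$ \emph{closed} if it contains all
supersets of its members. Receiver $j$ decodes the codebooks indexed by the
closed family $\cD_j=\{S:j\in S\}$.

\begin{definition}\label{def:UM}
Take a test channel with an auxiliary $U_S$ for each nonempty $S\subseteq[K]$.
Take message rates $r_S\ge0$ and bin rates $b_S\ge0$, with $b_{[K]}=0$, and put
$\phi_S=H(U_S\,|\,U_{S'}:S'\supsetneq S)-r_S-b_S$. Impose the covering and
packing conditions
\begin{align}
\phi(\cA)+r(\cA)&\le H(U_\cA)&&\text{for closed }\cA,\label{eq:cover}\\
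H(U_{\cD_j}|U_\cA,Y_j)&\le\phi(\cD_j\setminus\cA)
&&\text{for closed }\cA\subseteq\cD_j,\ j\in[K].\label{eq:pack}
\end{align}
Divide each $r_S$ arbitrarily among the users in $S$. The \UM-region $\aU$ is the
closed convex hull of all rate vectors so obtained. Let $\rho_K$ be the largest
number such that $\rho_K\mathbb C\subseteq\aU$ for every $K$-DBC and every cost
constraint.
\end{definition}

For $K=3$, conditions \eqref{eq:cover} and \eqref{eq:pack} are those of
\cite[Section II-D]{PP}, written with non-strict inequalities.

\subsection{A region containing the coset code bounds}
The joined scheme of \cite[Section V]{PP} has thirteen auxiliaries besides $Q$.
These are a public variable $W$, semi-private variables
$\mathbf T=(T_{12},T_{23},T_{31})$ with unordered indices, six coset variables
$\mathbf U=(U_{ij})_{i\ne j}$, and private variables $V_1,V_2,V_3$. The variables
$U_{ij}$ and $U_{kj}$ lie in a common finite field, and receiver $j$ decodes
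their sum $\Sigma_j$. The successive layers at receiver $j$ are
\[
Z_j^0=\emptyset,\quad Z_j^1=W,\quad Z_j^2=(W,T_{ij},T_{jk}),\quad
Z_j^3=(Z_j^2,U_{ji},U_{jk},\Sigma_j),\quad Z_j=Z_j^4=(Z_j^3,V_j).
\]

\begin{definition}
Give each of the thirteen variables a real number $\phi$ and a number $r\geq0$,
and put $\phi(\Sigma_j)=\min\{\phi(U_{ij}),\phi(U_{kj})\}$. Require
\eqref{eq:cover} when $\cA$ consists of $W$ and any of the $T_{ij}$, of all
thirteen variables, or of all except one $V_k$. Require also
\begin{equation}\label{eq:packH}
H(Z_j|Z_j^l,Y_j)\le\phi(Z_j\setminus Z_j^l),\qquad j\in[3],\ 0\le l\le3.
\end{equation}
Let $\aH$ be the closed convex hull of the nonnegative triples whose sum is at
most the sum of the numbers $r$ for some such choice.
\end{definition}

We have kept only some of the usual covering and packing conditions of the joined
scheme, and we do not claim that $\aH$ is achievable. It contains $\aU$: take
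$\mathbf U$ constant. It contains the \PCC-region of \cite[Section IV-C]{PP}:
take $W,\mathbf T$ constant, and let $\phi$ be $\log|\mathcal U_{ij}|$,
respectively $H(V_j)$, minus the total rate of the codebook in bits.

\section{Sub-optimality of the \UM-technique and of coset codes by a factor
$18/11$}\label{sec:ex}
The input of our channel consists of one string for each user. A short common tag
makes the strings dependent in a way that cannot be avoided by restricting them
to small sets. The following lemma is proved in appendix \ref{app:tag}.

\begin{lemma}\label{lem:tag}
Fix $K\ge2$. For all large integers $\Lambda$ and all $D\le\Lambda^2$ there is a
map $\mathrm{tag}:(\{0,1\}^D)^K\to\{0,1\}^{K^2\Lambda}$ with the following
property. Define the \emph{labels} $A_j(x)=(x_j,\mathrm{tag}(x))$, of length
$D'=D+K^2\Lambda$. For $i\ne j$ and any sets of strings $\mathcal S,\mathcal S'$,
the number of distinct pairs $(A_i(x),A_j(x))$ in $\mathcal S\times\mathcal S'$
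is at most
\begin{equation}\label{eq:sparse}
6\cdot2^{-\Lambda}|\mathcal S||\mathcal S'|+2D'(|\mathcal S|+|\mathcal S'|).
\end{equation}
\end{lemma}

\begin{example}\label{ex:1}
Let $K=3$ and let $L$ be a large integer. Apply lemma \ref{lem:tag} with
$\Lambda=4L$ and $D=L^2$. The input is $X\in(\{0,1\}^D)^3$, with no cost
constraint, and $A_j=A_j(X)$. At each use the channel draws uniformly random
functions $F_j:\{0,1\}^{D'}\to\{0,1\}^L$. Receiver $j$ obtains the hash
$Y_j'=(F_j,F_j(A_j))$ with probability $1/L$ and an erasure otherwise. Each
receiver therefore has capacity at most $1$.
\end{example}

\begin{lemma}\label{lem:rep}
In example \ref{ex:1}, all three users can simultaneously achieve rate $1-o(1)$
as $L\to\infty$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and send one input $n=\lceil(1+\epsilon)D\rceil$ times. With
probability $1-o(1)$, receiver $j$ collects at least $(1+\epsilon/2)D\ge D'+L$
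hash bits. By the union bound, these determine $A_j$ except with probability
$2^{-L}$. For independent uniform $X_1,X_2,X_3$, Fano's inequality gives
$I(X_j;Y_j^n)\ge(1-o(1))D$. Three independent random outer codes achieve the
rates $I(X_j;Y_j^n)/n$. Let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{thm:upper}
In example \ref{ex:1}, every triple in $\aH$ satisfies
$R_1+R_2+R_3\le\frac{11}6+o(1)$. In particular this holds for the \UM-region and
for the \PCC-region.
\end{thm}

The proof is in section \ref{sec:proof}. It also applies to any fixed
multi-letter extension of these regions (remark \ref{rem:multi}).

\section{The \UM-technique achieves $11/18$ of every capacity
region}\label{sec:ach}

\begin{thm}\label{thm:main}
For every $3$-DBC and every cost constraint,
$\frac{11}{18}\mathbb C\subseteq\aU$. Superposition and time sharing suffice,
with all bin rates equal to zero.
\end{thm}

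Together with lemma \ref{lem:rep} and theorem \ref{thm:upper}, this gives the
exact constant.

\begin{corollary}
$\rho_3=\frac{11}{18}$. The same constant is optimal for every region lying
between $\aU$ and $\aH$.
\end{corollary}

Consider a reliable code of length $n$ and rates $R_j$. Throughout this section
we omit terms bounded by an absolute constant times
$\frac1n\sum_jH(M_j|Y_j^n)$, which tends to $0$. Let $N$ be uniform on $[n]$, and
put $X=X_N$ and $Y_j=Y_{jN}$. For a variable $W$ generated from the messages and
$X^n$, independently of $N$ and of the channel noise, define
\[
g_j(W)=I(X;Y_j|W,N),\qquad g_j=I(X;Y_j|N),\qquad\delta_j=g_j-R_j .
\]
Since the channel is memoryless,
\begin{equation}\label{eq:g}
g_j\ge g_j(W)\ge\tfrac1nI(X^n;Y_j^n|W)\ge\tfrac1nH(M_j|W).
\end{equation}
In particular $\delta_j\ge0$. This is the spare capacity of receiver $j$.

We use only test channels with the above law of $X$ in which, for each value of
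$Q$, the nonconstant $U_S$ are indexed by a chain of sets. With zero bin rates,
\eqref{eq:cover} then holds with equality, and \eqref{eq:pack} becomes
\begin{equation}\label{eq:sup}
r(\cD_j\setminus\cA)\le I(U_{\cD_j};Y_j|U_\cA).
\end{equation}
Let $\cK$ be the set of pairs $(c,R')$ obtained from such test channels as
follows: $c_l=I(U_{[3]};Y_l)$, and $R'$ is carried by the codebooks $S\ne[3]$,
subject to \eqref{eq:sup} for nonempty $\cA$. By time sharing, $\cK$ is convex.
The public rate $r_{[3]}=\min_lc_l$ satisfies the remaining conditions, and it
may be given to any user.

Fix weights $\mu\in[0,1]^3$ with $\max_l\mu_l=1$. The weighted sum rate
$\Gamma=\sup_\cK[\min_lc_l+\mu\cdot R']$ can thus be approached. By the minimax
theorem there is a probability vector $a=(a_1,a_2,a_3)$ with
\begin{equation}\label{eq:dual}
\Gamma\ge a\cdot c+\mu\cdot R'\qquad\text{for all }(c,R')\in\cK.
\end{equation}
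We shall prove that $\Gamma\ge\frac{11}{18}\,\mu\cdot R$.

\subsection{Step I: Serving two receivers below the public layer}
\begin{lemma}\label{lem:two}
Given $W$, let $h_j=\frac1nH(M_j|W)$ and $h_k=\frac1nH(M_k|W,M_j)$. For all
$t_j,t_k\ge0$ with $t_j+t_k=1$, the set $\cK$ contains the point
\[
c_l=g_l-g_l(W)\ \ (l\in[3]),\qquad R_i'=0,\qquad
R_l'=t_l^2g_l(W)+2t_jt_kh_l\ \ (l=j,k).
\]
\end{lemma}
\begin{proof}
Take $U_{[3]}=W$, include $N$ in $Q$, and condition everything on $(W,N)$. Put
$u_l=g_l(W)\ge h_l$ and $h=h_j+h_k$. Let $E_j=(M_j,Y_j^{N-1},Y_{k,N+1}^n)$, and
define $E_k$ symmetrically. Fano's inequality and the Csisz\'ar sum identity
give, as in \cite{NE},
\[
I(E_j;Y_j)\ge\tfrac1nI(M_j;Y_j^n)\ge h_j,\qquad
I(E_j;Y_j)+I(X;Y_k|E_j)\ge\tfrac1n[I(M_j;Y_j^n)+I(X^n;Y_k^n|M_j)]\ge h,
\]
and the same with $j$ and $k$ exchanged.

With probability $\pi_j$ use $(U_{\{j,k\}},U_{\{j\}})=(E_k,X)$, and with
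probability $\pi_k=1-\pi_j$ use $(U_{\{j,k\}},U_{\{k\}})=(E_j,X)$. By
\eqref{eq:sup}, user $j$ supports a private rate $P_j=\pi_jI(X;Y_j|E_k)$ and a
total rate $C_j=\pi_ju_j+\pi_kI(E_j;Y_j)$. Send $\min\{R_l',P_l\}$ privately and
the rest through $U_{\{j,k\}}$. The condition at receiver $j$ is then
$R_j'+(R_k'-P_k)^+\le C_j$. Hence it suffices that
\begin{equation}\label{eq:tworegion}
R_l'\le h_l+\pi_l(u_l-h_l),\qquad R_j'+R_k'\le h-\pi_l(h-u_l),\qquad l=j,k.
\end{equation}

If some $u_l\ge h$, then $\pi_l=1$ admits the pair $(h_j,h_k)$. Time sharing it
with $(u_j,0)$ and $(0,u_k)$, in proportions $2t_jt_k,t_j^2,t_k^2$, proves the
claim. Otherwise the desired pair has sum $h-y$, where $y=\sum_lt_l^2(h-u_l)$.
It satisfies \eqref{eq:tworegion} whenever $t_l^2\le\pi_l\le y/(h-u_l)$ for
$l=j,k$. These two intervals are nonempty. Their left ends sum to at most $1$,
and their right ends sum to at least $1$ by the Cauchy--Schwarz inequality. A
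suitable $\pi$ therefore exists.
\end{proof}

\subsection{Step II: Revealing part of the third receiver's signal}
Define
\[
f(x)=\frac{x}{1-e^{-x}}-1,\qquad\ell(a,\beta)=af(\beta/a),
\]
with $f(0)=0$ and $\ell(0,\beta)=\beta$. The function
$f(x)=\frac x2+\frac x2\coth\frac x2-1$ is convex, increasing and at most $x$.
Hence $\ell$ is jointly convex, nondecreasing in $\beta$, nonincreasing in $a$,
and at most $\beta$.

\begin{lemma}\label{lem:mode}
Let $i\in[3]$, let $t_j,t_k\geq0$ have sum $1$, and let $z\in[0,1]$. Put
$\beta=2t_jt_k+\max_{l\ne i}(t_l^2-a_l)^+$. Then
\begin{equation}\label{eq:mode}
\Gamma\ge z\mu_i\big[a_iR_i-\ell(a_i,\beta)\delta_i\big]
+\sum_{l\ne i}\mu_l\big[(2t_l-t_l^2)R_l+\min\{a_l,t_l^2\}\delta_l\big].
\end{equation}
\end{lemma}
\begin{proof}
Denote the last sum by $B$, and let $m_l=\min\{a_l,t_l^2\}$. Insert lemma
\ref{lem:two} into \eqref{eq:dual}. By \eqref{eq:g} and $\mu_l\le1$, a user
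$l\ne i$ contributes
\begin{align*}
a_l(g_l-g_l(W))+\mu_l\big[t_l^2g_l(W)+2t_jt_kh_l\big]
&\ge\mu_l\big[m_lg_l+(t_l^2-m_l+2t_jt_k)h_l\big]\\
&\ge\mu_l\big[(2t_l-t_l^2)R_l+m_l\delta_l\big]-\beta(R_l-h_l).
\end{align*}
Consequently, for every $W$,
\begin{equation}\label{eq:anyW}
\Gamma\ge B+a_i(g_i-g_i(W))-\tfrac\beta nI(M_j,M_k;W).
\end{equation}
A constant $W$ gives $\Gamma\ge B$.

Next let $\tilde Y^n$ be a conditionally independent copy of $Y_i^n$ given $X^n$.
Let $\cN\subseteq[n]$ contain each index independently with probability $\theta$.
Take
\[
W=(M_i,\cN,\tilde Y_\cN),\qquad\psi(\theta)=\tfrac1nI(X^n;\tilde Y_\cN|M_i,\cN).
\]
Then $\psi(0)=0$, $\psi(1)\le\delta_i$ and
$\frac1nI(M_j,M_k;W)\le\psi(\theta)$. The function $\psi$ is a polynomial.
Differentiating one inclusion probability at a time gives
\[
\psi'(\theta)=\frac1n\sum_{v=1}^n
I\big(X_v;Y_{iv}\,\big|\,M_i,\cN\setminus\{v\},\tilde Y_{\cN\setminus\{v\}}\big)
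\ge g_i(W).
\]
If $a_i>0$, the average of $a_i\psi'+\beta\psi$ over $[0,1]$, with density
proportional to $e^{\beta\theta/a_i}$, equals $(a_i+\ell(a_i,\beta))\psi(1)$.
So some $\theta$ satisfies
$a_i\psi'(\theta)+\beta\psi(\theta)\le(a_i+\ell(a_i,\beta))\delta_i$. If $a_i=0$,
then $\theta=0$ does so. For this $\theta$, \eqref{eq:anyW} gives
\[
\Gamma\ge B+a_iR_i-\ell(a_i,\beta)\delta_i.
\]
Combine this inequality and $\Gamma\ge B$ with weights $z\mu_i$ and $1-z\mu_i$.
\end{proof}

\subsection{Step III: Combining the bounds}
We refer to \eqref{eq:mode} as \emph{bound $i$}. By the coefficient of $R_l$ or
$\delta_l$ we mean that of $\mu_lR_l$ or $\mu_l\delta_l$. These coefficients do
not depend on the code or on $\mu$, except through $a$.

\begin{lemma}\label{lem:LP}
For every probability vector $a$, some convex combination of the bounds
\eqref{eq:mode} gives each $R_l$ a coefficient at least $\frac{11}{18}$ and each
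$\delta_l$ a nonnegative coefficient.
\end{lemma}
\begin{proof}
Assume $a_1\le a_2\le a_3$. The following cases are exhaustive.

\emph{Case 1: $a_3\le\frac25$ or $a_1\ge\frac14$.} Use $t_j=t_k=\frac12$ and
$z=1$ throughout. Let $P(x)=5/(27-36x)$. Give bound $i$ the weight $p_i$, where
\[
p_1=P(a_1),\qquad p_2=P(a_2),\qquad p_3=1-p_1-p_2 .
\]
Here $a_1,a_2\in[\frac15,\frac25]$, so $p_3\ge0$ and $\beta\le0.55$. Since $P$ is
convex and $P(\frac13)=\frac13$, we have $p_3\le P(a_3)$. The coefficient of
$R_i$ is therefore
$\frac34-p_i(\frac34-a_i)\ge\frac34-\frac5{36}=\frac{11}{18}$.

The coefficient of $\delta_i$ is $(1-p_i)\min\{a_i,\frac14\}-p_i\ell(a_i,\beta)$.
For $a_i\le\frac25$ it is nonnegative because
\[
\ell(x,0.55)\le\min\{x,\tfrac14\}\,\frac{22-36x}5\qquad
\text{on }[\tfrac15,\tfrac25].
\]
Indeed, the left side is convex and the right side is concave. At the endpoints
the left side is below $0.39$ and $0.34$, while the right side equals $0.592$ and
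$0.38$. The only other possibility is $i=3$ with $a_3>\frac25$ and
$a_1\ge\frac14$. Then $\beta=\frac12$, $p_3\le\frac49$, and
$\ell(a_3,\beta)\le\ell(\frac25,\frac12)<0.301<\frac5{16}\le\frac{1-p_3}{4p_3}$.

\emph{Case 2: $a_2\ge\frac13$ and $a_3\ge\frac25$.} Give weight $0.45$ to bound
$2$, with $t_3=0.65$ and $z=1/(3a_2)$. Give weight $0.55$ to bound $3$, with
$t_2=0.6$ and $z=2/(5a_3)$. The coefficients of $R_1,R_2,R_3$ are exactly
\[
0.611875,\qquad0.612,\qquad0.614875,
\]
all above $\frac{11}{18}$. In bound $2$ we have $\beta\le0.5775\le1.7325\,a_2$.
In bound $3$ we have $\beta\le\max\{0.64-a_1,0.51\}\le1.28\,a_3$, since
$a_3\ge\max\{\frac{1-a_1}2,\frac25\}$. Using $f(1.7325)<1.11$ and
$f(1.28)<0.78$, the coefficients of $\delta_2$ and $\delta_3$ are at least
\[
0.55/3-0.15f(1.7325)>0,\qquad0.18-0.22f(1.28)>0.
\]
There is no negative contribution to $\delta_1$.

\emph{Case 3: $a_1\le\frac14$ and $a_2\le\frac13$.} Here $a_3\ge\frac5{12}$. Put
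\[
d=a_3-\tfrac14+\tfrac59a_1,\qquad p=\frac5{36d},\qquad
w=\min\{a_1,\tfrac{12}5(a_2-a_1)\},\qquad\eta=\frac{pw}{2(1-p)}.
\]
Since $d\ge\frac{11}{36}$, we have $p\le\frac5{11}$ and
$\eta\le\frac5{12}w\le a_2-a_1$. Use bounds $1$ and $2$ with $t_3=\sqrt{a_3}$,
$z=1$ and respective weights
\[
p_1=\frac{p(a_1-w)}{a_1+a_2},\qquad p_2=p-p_1,
\]
where $0/0$ is read as $0$. Use bound $3$ with weight $1-p$ and
\[
t_2=\tfrac12+\eta,\qquad z=\min\Big\{1,\frac{pa_3}{(1-p)\ell_3}\Big\},\qquad
\text{where }\ell_3=\ell(a_3,\tfrac34-a_1).
\]

We first check $R_1$ and $R_2$. Their coefficients differ by
$p_2a_1-p_1a_2-2\eta(1-p)=0$, and their common value is
\[
\tfrac34-p\big(a_3-\tfrac14+\tfrac12a_1+\zeta\big),\qquad
\zeta=\frac{(a_1-w)(a_2-a_1)}{2(a_1+a_2)}+\frac{w\eta}2 .
\]
Write $w=ya_1$ with $y\in[0,1]$. The first term of $\zeta$ vanishes unless
$a_2-a_1=\frac5{12}w$. Thus
\[
\zeta\le\tfrac5{48}a_1y(1-y)+\tfrac5{96}a_1y^2\le\tfrac5{96}a_1
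\le\tfrac1{18}a_1 ,
\]
and the common coefficient is at least $\frac34-pd=\frac{11}{18}$.

Next we check the $\delta_l$. In bound $l\in\{1,2\}$ we have
$\beta=\max\{2\sqrt{a_3}-2a_3,\,a_l\}\le\min\{a_1+a_2,\,0.458\}$.
\begin{itemize}
\item The coefficient of $\delta_1$ loses at most $p_1(a_1+a_2)=p(a_1-w)$. It
gains at least $(1-p)(a_1-w)$ from bound $3$, because there
$t_1^2\ge\frac14-\eta\ge a_1-w$.
\item The coefficient of $\delta_2$ is at least
$(1-p)\min\{a_2,\frac14\}-p\,\ell(a_2,\beta)$. If $a_2\ge\frac14$, use
$\frac{1-p}p\ge\frac65$ and $\ell(\frac14,0.458)<0.3$. If $a_2<\frac14$, then
$d\ge\frac7{18}$, so $\frac{1-p}p\ge\frac95$, while
$\ell(a_2,\beta)\le a_2f(2)\le1.32\,a_2$.
\item In bound $3$ we have $\beta\le\frac34-a_1$, because $\eta\le a_2-a_1$. The
coefficient of $\delta_3$ is thus at least $pa_3-(1-p)z\ell_3\ge0$.
\end{itemize}

It remains to check the coefficient $p(2\sqrt{a_3}-a_3)+(1-p)za_3$ of $R_3$. If
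$z=1$, we need $\frac5{18}(\sqrt{a_3}-a_3)\ge(\frac{11}{18}-a_3)d$. This is clear
for $a_3\ge\frac{11}{18}$. Otherwise use $d\le a_3-\frac19$. The function
$\frac5{18}(\sqrt x-x)-(\frac{11}{18}-x)(x-\frac19)$ exceeds $0.004$ at
$x=\frac5{12}$, and its derivative $\frac5{36\sqrt x}+2x-1$ is positive on
$[\frac5{12},\frac{11}{18}]$.

If $z<1$, the coefficient is $p(2\sqrt{a_3}-a_3+a_3^2/\ell_3)$. Since
$a_3^2/\ell_3\ge4a_3-4\ell_3$, it suffices to show
\[
\Phi(a):=2\sqrt{a_3}+3a_3-4\ell(a_3,\tfrac34-a_1)-\tfrac{22}5d\ge0 .
\]
The function $\Phi$ is concave, and this case is a quadrilateral with the
following vertices.
\[
\begin{array}{c|cccc}
a&(0,0,1)&(0,\frac13,\frac23)&(\frac14,\frac14,\frac12)
&(\frac14,\frac13,\frac5{12})\\\hline
\text{upper bound on }\ell_3&0.42145&0.44388&0.29099&0.29885\\
\text{lower bound on }\Phi&0.014&0.024&0.039&0.001
\end{array}
\]
Hence $\Phi>0$ throughout.
\end{proof}

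\begin{proof}[Proof of theorem \ref{thm:main}]
Lemmas \ref{lem:mode} and \ref{lem:LP} give
$\Gamma\ge\frac{11}{18}\mu\cdot R-o(1)$ along any sequence of reliable codes. If
the codes exceed the cost by $o(1)$, replace $X$ by a cheapest symbol with
probability $o(1)$ so as to meet the constraint. This changes the right sides of
\eqref{eq:sup} by $o(1)$, uniformly in the auxiliary alphabets, because the output
alphabets are fixed. Therefore
$\sup_{R'\in\aU}\mu\cdot R'\ge\frac{11}{18}\mu\cdot R$ for all $R\in\mathbb C$
and $\mu\ge0$. The set $\aU$ is closed, convex, and closed under decreasing
rates, so it contains $\frac{11}{18}R$.
\end{proof}

\section{More receivers: failure of the harmonic formula}\label{sec:K}
Since $\rho_3=\Har_3/3$, one might expect $\rho_K=\Har_K/K$. For $K\geq5$,
however, the loss that was absorbed in step III is real. To show this, we make
the labels of some users determine parts of the labels of the others.

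\begin{example}\label{ex:2}
Fix $K$ and a probability vector $(\lambda_1,\dots,\lambda_K)$ with
$\lambda_K>0$. Components with $\lambda_k=0$ are omitted. The input is
$(b^1,\dots,b^K)$, where $b^k$ is a word of a Reed--Solomon code of length $K$
and dimension $k$ whose symbols have $\lfloor\lambda_kL^3\rfloor$ bits. Use lemma
\ref{lem:tag} with $\Lambda=(K+1)L^2$. For $k<K$, let $A_1^k,\dots,A_K^k$ be the
labels of the strings $b_1^k,\dots,b_K^k$. Let $A_1^K,\dots,A_K^K$ be the labels
of the strings $(A_j^1,\dots,A_j^{K-1},b_j^K)$, $j\in[K]$.

Put $L_K=L$, and $L_k=L^2$ for $k<K$. With probability $\lambda_k/L_k$, receiver
$j$ obtains $k$ and a random $L_k$-bit hash of $A_j^k$, as in example \ref{ex:1}.
With the remaining probability it obtains an erasure.
\end{example}

Again each receiver has capacity at most $1$. After $(1+\epsilon)L^3$ repetitions
of one input, receiver $j$ recovers first the $A_j^k$ with $k<K$ and then the
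rest of $A_j^K$, with probability $1-o(1)$. The first $k$ symbols of $b^k$ can be
chosen freely. As in lemma \ref{lem:rep}, the sum rate $\sum_kk\lambda_k-o(1)$ is
achievable.

\begin{thm}\label{thm:K}
In example \ref{ex:2}, as $L\to\infty$, every vector in $\aU$ has sum at most
\[
\Har_K-\min_{0\le m\le K}\Big[\lambda_K(\Har_K-\Har_m)
+\sum_{k<m}\lambda_k(\Har_{m-k+1}-1)\Big]+o(1).
\]
\end{thm}

\begin{corollary}
For every $K\ge5$,
\[
\rho_K\le\frac{(K+2)\Har_K-1}{K(K+2)-2}<\frac{\Har_K}K .
\]
Moreover, $K\rho_K\le\Har_K-1+o(1)$ as $K\to\infty$.
\end{corollary}
\begin{proof}
For $\lambda_{K-1}=\frac2{K+2}$ and $\lambda_K=\frac K{K+2}$, the minimum in
theorem \ref{thm:K} is $\frac1{K+2}$, and $\sum_kk\lambda_k=K-\frac2{K+2}$. This
gives the first inequality. The second is equivalent to $\Har_K<K/2$, which holds
for $K\ge5$.

For the last claim, fix $x\in(0,1)$. Take $\lambda_k=1/(k\Har_K)$ for
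$xK\le k<K$, and put the remaining mass on $k=K$. Then $\lambda_K=1-o(1)$. The
sum over $k<m$ equals $(\ln\frac m{xK})^+ +o(1)$, uniformly in $m$. Indeed, the
terms with $m-k\le K/\ln K$ are negligible, and the others have
$\Har_{m-k+1}-1=(1-o(1))\Har_K$. The minimum is therefore at least
$\ln\frac1x-o(1)$. Also
\[
\sum_kk\lambda_k=K\Big(1-\frac{\ln\frac1x-1+x+o(1)}{\Har_K}\Big).
\]
Hence $K\rho_K\le\Har_K-1+x+o(1)$. Let $x\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}
For three receivers, the worst-case loss is now known exactly, over the whole
region and with or without coset codes. The extremal channels have very large
alphabets. What defeats the single-letter schemes on them is a tag that is cheap
when shared by many channel uses but too expensive for any single use.

We have not determined $\rho_K$ for $K\ge4$. In particular, we do not know
whether $\rho_4=\Har_4/4$. Theorem \ref{thm:main} bounds the gain of coset codes
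over the \UM-technique by $18/11$, but their largest actual gain remains unknown.

\section{Proof of theorems \ref{thm:upper} and \ref{thm:K}}\label{sec:proof}
The proof has three stages. First, since every receiver has capacity at most $1$,
binning can create only $O(1)$ bits of dependence. Second, lemma \ref{lem:tag}
forces labels of small entropy to be nested. Third, nested labels limit the
information in each layer. All estimates are uniform over test channels.

\subsection{Consequences of covering and packing}
Put $\sigma(\cA)=H(U_\cA)-\phi(\cA)$. Covering gives $\sigma\ge0$ on every family
to which it applies. It also bounds the sum rate by $\sigma(\mathrm{all})$.

\begin{lemma}\label{lem:H}
In example \ref{ex:1}, the conditions defining $\aH$ imply
\begin{equation}\label{eq:indH}
I(T_{ij};T_{jk},T_{ki}|W)\le6,\qquad I(Z_i;Z_j|W,T_{ij})\le2,\qquad
I(V_k;Z_i,Z_j|Z_k^3)\le3,
\end{equation}
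and
\begin{equation}\label{eq:sumH}
\sum_jR_j\le\sum_j\Big[\tfrac13I(Z_j;Y_j)+\tfrac16I(Z_j;Y_j|Z_j^1)
+\tfrac16I(Z_j;Y_j|Z_j^2)+\tfrac13I(Z_j;Y_j|Z_j^3)\Big].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:packH}, $H(Z_j)\le\phi(Z_j)+1$. The pair $(Z_i,Z_j)$ is equivalent
to the collection $\mathcal E_k$ of all variables except $V_k$. Since
$\phi(\Sigma_i)\le\phi(U_{ki})$ and $\phi(\Sigma_j)\le\phi(U_{kj})$, adding the
bounds for $i$ and $j$ gives
\[
I(Z_i;Z_j|W,T_{ij})+\sigma(W,T_{ij})+\sigma(\mathcal E_k)\le2 .
\]
All three terms are nonnegative. This proves the second bound in \eqref{eq:indH}.
The first follows from
\[
\sum H(T_{ij}|W)-H(\mathbf T|W)
=\sum\sigma(W,T_{ij})-2\sigma(W)-\sigma(W,\mathbf T)\le6 .
\]
For the third, $H(V_k|Z_k^3)\le\phi(V_k)+1$, whereas
$H(V_k|\mathcal E_k)=\phi(V_k)+\sigma(\mathrm{all})-\sigma(\mathcal E_k)
\ge\phi(V_k)-2$.

Let $x_{jl}=H(Z_j^l|Z_j^{l-1})-\phi(Z_j^l\setminus Z_j^{l-1})$. The chain rule
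over the four layers gives
\[
\sigma(\mathrm{all})\le\sum_j\big(\tfrac13x_{j1}+\tfrac12x_{j2}
+\tfrac23x_{j3}+x_{j4}\big).
\]
Here the factor $\frac12$ comes from Shearer's inequality \cite{CGFS}. The factor
$\frac23$ is valid because the third layers of any two receivers determine
$\mathbf U$, and $\sum_j\phi(\Sigma_j)\le\frac12\phi(\mathbf U)$. By
\eqref{eq:packH}, $\sum_{l'>l}x_{jl'}\le I(Z_j;Y_j|Z_j^l)$. Summation by parts
yields \eqref{eq:sumH}.
\end{proof}

For general $K$, let $\cW_s=\{S:|S|>s\}$. Put $\omega_s=\frac1s-\frac1{s+1}$ for
$s<K$, and $\omega_K=\frac1K$.

\begin{lemma}\label{lem:U}
In example \ref{ex:2}, the conditions defining $\aU$ imply
\begin{gather}
I(U_\cA;U_\cB|U_{\cA\cap\cB})=O(1)\quad\text{for closed }\cA,\cB,
\label{eq:indU}\\
\sum_jR_j\le\sum_{s=1}^K\omega_s\sum_jI(U_{\cD_j};Y_j|U_{\cD_j\cap\cW_s}).
\label{eq:sumU}
\end{gather}
\end{lemma}
\begin{proof}
Packing gives $\sigma(\cD_j)\le1$. We also have the identity
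\[
\sigma(\cA\cup\cB)+\sigma(\cA\cap\cB)+I(U_\cA;U_\cB|U_{\cA\cap\cB})
=\sigma(\cA)+\sigma(\cB).
\]
Every closed family is a union of intersections of the $\cD_j$, so
\eqref{eq:indU} follows. Each set of size $s$ belongs to $s$ of the $\cD_j$.
Shearer's inequality, followed by dropping some conditioning, gives
\[
\sigma(\cW_{s-1})-\sigma(\cW_s)\le\frac1s\sum_j
\big[\sigma(\cD_j\cap\cW_{s-1})-\sigma(\cD_j\cap\cW_s)\big].
\]
Sum over $s$ by parts, and use \eqref{eq:pack} in the form
$\sigma(\cD_j)-\sigma(\cA)\le I(U_{\cD_j};Y_j|U_\cA)$.
\end{proof}

\subsection{Nested labels}
In this subsection $A_j$, $Y_j'$ and $L$ denote the labels, unerased hashes and
hash length of example \ref{ex:1}, or of any one component of example \ref{ex:2}.
In each case $\Lambda\ge(K+1)L$. The letters $C,C',C'',Z$ denote tuples of
auxiliaries. Given a random variable $J$, we write $\hH$ and $\hI$ for entropy and
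information under the law conditioned on the value of $J$. We write
$u\lesssim v$ for $u\le v+o(L)$. The next lemma is proved in appendix
\ref{app:flat}.

\begin{lemma}\label{lem:flat}
For every test channel there is a random variable $J$, common to all components,
such that
\[
I(Z;Y_j'|C)=\E\,G_j(Z|C)+o(L),\qquad\text{where }
G_j(Z|C)=\min\big\{\hI(Z;A_j|C),\,(L-\hH(A_j|Z,C))^+\big\}.
\]
With probability $1-o(1)$, the hatted versions of the quantities in
\eqref{eq:indH}, respectively \eqref{eq:indU}, are all $\lesssim0$, and
\begin{equation}\label{eq:pair}
\hI(A_i;A_j|C)\gtrsim\min\{\hH(A_i|C),\hH(A_j|C),(K+1)L\}
\qquad\text{for all $C$ and $i\ne j$}.
\end{equation}
\end{lemma}

Since $0\le G_j\le L$, the exceptional values of $J$ contribute $o(1)$ to
\eqref{eq:sumH} and \eqref{eq:sumU}. From now on fix a value that is not
exceptional. Three rules will be used.
\begin{itemize}
\item[(R1)] If $\hI(Z;C'|C)\lesssim0$, then $\hI(Z;A|C)\lesssim\hI(Z;A|C,C')$ for
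every $A$. Hence $G_j(Z|C)\lesssim G_j(Z|C,C')$.
\item[(R2)] Let $i\neq j$ and $m\le K$. If $\hI(C';C''|C)\lesssim0$ and
$\hH(A_i|C,C')+\hH(A_j|C,C'')\lesssim mL$, then
$\min\{\hH(A_i|C),\hH(A_j|C)\}\lesssim mL$.
\item[(R3)] If $\hH(A_i|C)\le\hH(A_j|C)$ and $\hH(A_i|C)\lesssim KL$, then
$\hH(A_i|A_j,C)\lesssim0$.
\end{itemize}
Rule (R1) is the chain rule. In (R2) the hypotheses give
$\hI(A_i;A_j|C)\lesssim mL$, and \eqref{eq:pair} applies. Rule (R3) is immediate
from \eqref{eq:pair}.

\begin{lemma}\label{lem:key}
Fix a tuple $C$, a set of users, and a tuple $Z_j$ for each of them. Call $j$
\emph{active} if $\hH(A_j|Z_j,C)<L$. Suppose that, for some integer $s\geq1$,
\begin{enumerate}
\item[(i)] $\sum_j\hI(Z_j;A|C)\lesssim s\hH(A|C)$ for every label $A$, and
\item[(ii)] among any $s+1$ active users, one has $\hH(A_j|C)\lesssim KL$.
\end{enumerate}
Then $\sum_jG_j(Z_j|C)\lesssim sL$.
\end{lemma}
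\begin{proof}
Inactive users contribute $0$, so assume that there are $m>s$ active users. Number
them by increasing $\hH(A_j|C)$, and let $A=A_{m-s}$. By (ii),
$\hH(A|C)\lesssim KL$. By (R3), $\hH(A_j|A,C)\lesssim0$ for $j\le m-s$, and
$\hH(A|A_j,C)\lesssim0$ for $j>m-s$. Therefore
\begin{equation}\label{eq:nested}
G_j(Z_j|C)\lesssim
\begin{cases}\hI(Z_j;A|C),&j\le m-s,\\ L-\hH(A|Z_j,C),&j>m-s.\end{cases}
\end{equation}
The right sides add up to $sL-s\hH(A|C)+\sum_{j\le m}\hI(Z_j;A|C)$. Now use (i).
\end{proof}

\subsection{Proof of theorem \ref{thm:upper}}
Let $G^l=\sum_jG_j(Z_j|Z_j^l)$. We prove
\[
G^0\le3L,\qquad G^1\lesssim2L,\qquad G^2+2G^3\lesssim3L .
\]
Since $I(Z;Y_j|C)=I(Z;Y_j'|C)/L$, inequality \eqref{eq:sumH} then gives
$\sum_jR_j\le1+\frac13+\frac12+o(1)$. The bound on $G^0$ is trivial. Put
$C=(W,\mathbf T)$. By the chain rule, the second bound in \eqref{eq:indH} implies
\begin{equation}\label{eq:indC}
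\hI(Z_j;T_{ik}|Z_j^2)\lesssim0,\qquad\hI(Z_i;Z_j|C)\lesssim0 .
\end{equation}

For $G^1$, apply lemma \ref{lem:key} with conditioning $W$ and $s=2$. Expand by
the chain rule, in the order $T_{12},T_{23},T_{31}$, and use (R1). This gives
\[
\sum_j\hI(Z_j;A|W)\lesssim2\hI(\mathbf T;A|W)+\sum_j\hI(Z_j;A|C).
\]
By \eqref{eq:indC}, any two terms of the last sum total $\lesssim\hH(A|C)$. This
proves (i). For (ii), suppose that all three users are active. Rule (R2), applied
to $Z_1,Z_2$ given $(W,T_{12})$, yields $i\in\{1,2\}$ with
$\hH(A_i|W,T_{12})\lesssim2L$. By \eqref{eq:indH} and \eqref{eq:indC},
$\hI(T_{12};Z_3|W)\lesssim0$. A second use of (R2) gives
$\min\{\hH(A_i|W),\hH(A_3|W)\}\lesssim3L$. Hence $G^1\lesssim2L$.

For the last bound, put $u_j=G_j(Z_j|C)$ and $v_j=G_j(V_j|Z_j^3,C)\le u_j$. By
(R1) and \eqref{eq:indC}, it suffices to show $\sum_j(u_j+2v_j)\lesssim3L$. By
\eqref{eq:indC} and (R2), lemma \ref{lem:key} applies with $s=1$ to each pair of
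users. Thus $u_i+u_j\lesssim L$, which settles the matter if some $u_k$ is zero.

Otherwise all users are active given $C$. Number them by increasing
$\hH(A_j|C)$, and put $A=A_2$. By (R2), $\hH(A|C)\lesssim2L$. As in
\eqref{eq:nested}, rule (R3) gives
\[
u_3\lesssim L-\hH(A|Z_3,C),\qquad u_j\lesssim\hI(Z_j;A|C),\qquad
v_j\lesssim\hI(V_j;A|Z_j^3,C)\quad(j=1,2).
\]
The pair $(Z_1,Z_3)$ determines $(Z_2^3,C)$. Rule (R1), with \eqref{eq:indC} and
the third bound in \eqref{eq:indH}, therefore gives
\[
\hH(A|Z_3,C)\ge\hI(Z_1;A|Z_3,C)+\hI(V_2;A|Z_1,Z_3)\gtrsim u_1+v_2 .
\]
So $u_3+u_1+v_2\lesssim L$. Similarly $u_3+u_2+v_1\lesssim L$, and consequently
$v_1+v_2+v_3\lesssim L$. Adding these three inequalities and using $u_3\ge v_3$
completes the proof.\hfill$\square$

\begin{remark}\label{rem:multi}
Theorem \ref{thm:upper} also holds, per channel use, for $\aH$ applied to $n$
uses of the channel, with $n$ fixed. The bounds in \eqref{eq:indH} are multiplied
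by $n$. A receiver sees two or more unerased outputs with probability
$O(L^{-2})$, so $I(Z;Y_j^n|C)\le\frac1L\sum_{v=1}^nI(Z;Y_{jv}'|C)+O(1/L)$. The
rest of the proof applies to each coordinate $v$ separately.
\end{remark}

\subsection{Proof of theorem \ref{thm:K}}
For component $k$, let $G^{k,s}=\sum_jG_j(U_{\cD_j}|U_{\cD_j\cap\cW_s})$. By
\eqref{eq:sumU} and lemma \ref{lem:flat}, the sum rate is at most
\begin{equation}\label{eq:total}
\E\sum_k\lambda_k\sum_s\omega_s\,G^{k,s}/L_k+o(1).
\end{equation}

We first show that $G^{k,s}\lesssim sL_k$. By (R1) we may condition on
$C=U_{\cW_s}$, and we check lemma \ref{lem:key} with $Z_j=U_{\cD_j}$. For (i),
list the sets of size at most $s$ in order of decreasing size. Expand each
$\hI(Z_j;A|C)$ in this order. By \eqref{eq:indU} and (R1), each term may be
conditioned on all earlier $U_S$. Each set occurs for at most $s$ users, which
proves (i). For (ii), induction on $|\mathcal I|$ using (R2) and \eqref{eq:indU}
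shows that every nonempty set $\mathcal I$ of active users contains an $i$ with
\[
\hH\big(A_i^k\,\big|\,C,U_{\bigcap_{j\in\mathcal I}\cD_j}\big)
\lesssim|\mathcal I|L_k .
\]
When $|\mathcal I|=s+1$, the intersection lies in $\cW_s$. This proves (ii).

Now let $\mathcal M$ be the set of users with $\hH(A_j^K|U_{\cD_j})<L$, and put
$m=|\mathcal M|$. The other users contribute nothing to component $K$, so
$G^{K,s}\lesssim\min\{s,m\}L$.

Let $k<K$. Any $k$ of the labels $A_j^K$ determine the whole tuple
$A^k=(A_1^k,\dots,A_K^k)$. Hence
$\hH(A^k|U_{\bigcup_{j\in\mathcal I}\cD_j})\le kL$ for each $k$-element subset
$\mathcal I$ of $\mathcal M$. For closed families $\cA,\cB$,
\[
\hH(A^k|U_{\cA\cap\cB})\le\hH(A^k|U_\cA)+\hH(A^k|U_\cB)
+\hI(U_\cA;U_\cB|U_{\cA\cap\cB}).
\]
Intersect the families $\bigcup_{j\in\mathcal I}\cD_j$ over all such
$\mathcal I$. A set that meets every $\mathcal I$ has more than $m-k$ elements.
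Thus $\hH(A^k|U_{\cW_s})=o(L^2)$ for $s\le m-k$. By (R1), $G^{k,s}=o(L_k)$ for
these $s$.

Finally,
\[
\sum_s\omega_s\min\{s,m\}=\Har_m,\qquad
\sum_{s>m-k}\omega_s\,s=\Har_K+1-\Har_{(m-k)^++1}.
\]
Substituting into \eqref{eq:total} and maximizing over $m$ proves the
theorem.\hfill$\square$

\appendices
\section{Proof of lemma \ref{lem:tag}}\label{app:tag}
Form a random $K$-partite graph on $K$ copies of $\{0,1\}^{D'}$, with independent
edges of probability $2^{-\Lambda}$. For fixed $x$, the $2^{K^2\Lambda}$ possible
tags give vertex-disjoint $K$-tuples of labels. Each is a clique with probability
at least $2^{-K^2\Lambda/2}$. The probability that some $x$ has no such clique is
at most $2^{KD}e^{-2^{K^2\Lambda/2}}=o(1)$.

A binomial variable exceeds $u$ with probability at most $2^{-u}$ when $u$ is at
least six times its mean. In two given parts there are at most $2^{D'(s+s')}$
pairs of sets of sizes $s$ and $s'$. The probability that some pair of sets spans
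more edges than \eqref{eq:sparse} is thus at most
$K^2\sum_{s,s'\ge1}2^{-D'(s+s')}=o(1)$. Fix a graph for which neither failure
occurs, and let $\mathrm{tag}(x)$ be a tag that gives a clique.\hfill$\square$

\section{Proof of lemma \ref{lem:flat}}\label{app:flat}
Include $Q$ in every conditioning tuple $C$. Let $\imath_{j,C}=-\log P(A_j|C)$
and $\nu_{j,C}=\lfloor\imath_{j,C}\rfloor$. Let $J$ list these integers for all
$j$, all $C$ and all components. Their number is bounded, and each is nonnegative
with mean at most $D'$. Hence $H(J)=O(\log L)$.

Given $J$ and $C$, the label $A_j$ lies in a set of size at most
$2^{\nu_{j,C}+1}$. Thus $\hH(A_j|C)\le\nu_{j,C}+1$. On the other hand,
$\E\hH(A_j|C)\ge\E\nu_{j,C}-H(J)$. Therefore
\begin{equation}\label{eq:close}
\E\big|\hH(A_j|C)-\nu_{j,C}\big|=O(\log L).
\end{equation}
Counting pairs with \eqref{eq:sparse} gives
\[
\hH(A_i,A_j|C)\le\max\{\nu_{i,C}+\nu_{j,C}-\Lambda,\ \nu_{i,C},\ \nu_{j,C}\}
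+O(\log L).
\]
With \eqref{eq:close} and Markov's inequality, this proves \eqref{eq:pair}. A
conditional mutual information that is $O(1)$ has a nonnegative hatted version
with mean at most $O(1)+H(J)$. Markov's inequality applies to it as well.

It remains to evaluate $I(X;Y_j'|C)=H(F_j(A_j)|F_j,C)$. Fix $C=c$ and a label
$a$. The conditional probability of the hash value $F_j(a)$ has mean at most
$P(a|c)+2^{-L}$ over $F_j$. Jensen's inequality gives the lower bound
$\E\min\{\imath_{j,C},L\}-1$. For an upper bound, use the cross entropy with the
equal mixture of the true law of the hash value and the uniform law. This mixture
gives $F_j(a)$ mass at least $\frac12\max\{P(a|c),2^{-L}\}$, so the entropy is at
most $\E\min\{\imath_{j,C},L\}+1$. By \eqref{eq:close},
\[
I(X;Y_j'|C)=\E\min\{\hH(A_j|C),L\}+O(\log L).
\]
Subtract the same formula for the tuple $(Z,C)$. The difference of the two minima
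is $G_j(Z|C)$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf.
Theory}, vol. 18, 1972.
\bibitem{Marton} K. Marton, ``A coding theorem for the discrete memoryless
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{PP} A. Padakandla and S. S. Pradhan, ``Achievable rate region for three
user discrete broadcast channel based on coset codes,'' \emph{IEEE Trans. Inf.
Theory}, vol. 64, 2018. Section numbers refer to arXiv:1207.3146.
\bibitem{HLL} M. Huang, Y. Liu and Y. Liu, ``Sub-optimality of Marton's inner
bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{GP} F. Gouiaa and A. Padakandla, ``An achievable rate region for 3-user
classical quantum broadcast channel via coset codes,'' arXiv:2503.08755.
\bibitem{RV} H. Romero and M. K. Varanasi, ``Rate splitting, superposition coding
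and binning for groupcasting over the broadcast channel: A general framework,''
arXiv:2011.04745.
\bibitem{TXW} R. Tang, S. Xie and Y. Wu, ``On the achievable rate region of the
$K$-receiver broadcast channels via exhaustive message splitting,''
arXiv:2010.00851.
\bibitem{SS} F. Salek and G. Smith, ``A single-letter characterization of the
broadcast channel capacity region,'' arXiv:2612.20853, 2026.
\bibitem{NE} C. Nair and A. El Gamal, ``An outer bound to the capacity region of
the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{HP} B. Hajek and M. Pursley, ``Evaluation of an achievable rate region
for the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{GGNY} Y. Geng, A. Gohari, C. Nair and Y. Yu, ``On Marton's inner bound
and its optimality for classes of product broadcast channels,'' \emph{IEEE Trans.
Inf. Theory}, vol. 60, 2014.
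\bibitem{AKB} A. Ashikhmin, G. Kramer and S. ten Brink, ``Extrinsic information
transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans.
Inf. Theory}, vol. 50, 2004.
\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos and N. Vereshchagin,
``Partitioning multi-dimensional sets in a small number of `uniform' parts,''
\emph{European J. Combin.}, vol. 28, 2007.
\bibitem{Dueck} G. Dueck, ``A note on the multiple access channel with correlated
sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{SP} F. Shirani and S. S. Pradhan, ``Finite block-length gains in
distributed source coding,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, ``Some
intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory
Ser. A}, vol. 43, 1986.
\end{thebibliography}
\end{document}
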